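\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Min}{Min}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Sharp bounds for $F$-hollow lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is $F$-hollow if its Fine interior is empty. Batyrev showed that in each dimension $d$ only finitely many such polytopes are sporadic, that is, have no lattice projection onto an $F$-hollow polytope of smaller dimension. We prove that the normalized volume of a sporadic, or even weakly sporadic, $F$-hollow polytope is at most $(s_d-1)^2$, where $s_d$ is the $d$-th Sylvester number, and that exactly one polytope attains this bound. The main step is a sharp bound for the minimal multiplier $\mu(P)$ of an arbitrary $F$-hollow polytope $P$ of dimension $d\ge3$: its denominator is at most $(s_{d-1}-1)(2s_{d-1}-3)$. This determines in every dimension the least minimal multiplier greater than $1$, and hence the optimal gap above $1$ for pseudo-effective thresholds on smooth toric varieties.
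\end{abstract}
\maketitle

\section{Introduction}

Let $M=\Z^d$, let $N$ be the dual lattice, and let $P\subset M_\R$ be a $d$-dimensional polytope. For $\nu\in N$ put $\Min_P(\nu):=\min_{y\in P}\langle y,\nu\rangle$. We write $\Vol(P)$ for $d!$ times the Euclidean volume of $P$.

\begin{dfn}
The {\bf Fine interior} of $P$ is
\[ F(P):=\{y\in M_\R \mid \langle y,\nu\rangle\ge \Min_P(\nu)+1\ \ \forall \nu\in N\setminus\{0\}\},\]
and the {\bf minimal multiplier} of $P$ is $\mu(P):=\inf\{\lambda>0\mid F(\lambda P)\ne\emptyset\}$.
\end{dfn}

\begin{dfn}[\cite{Ba23}]
A lattice polytope $P$ with $F(P)=\emptyset$ is {\bf $F$-hollow}. An $F$-hollow polytope $P$ is {\bf sporadic} if no affine map inducing a surjection $\Z^d\to\Z^k$ with $1\le k<d$ sends it onto an $F$-hollow polytope. It is {\bf weakly sporadic} if $F(\mu(P)P)$ is a point.
\end{dfn}

\begin{rem}\label{facts}
We use the following facts from \cite[Sections 2 and 3]{Ba23}. For a lattice polytope $P$ the number $\mu=\mu(P)$ is rational. The set $F(\mu P)$ is a nonempty polytope of dimension less than $d$, and finitely many of its defining inequalities suffice to cut it out. The polytope $P$ is $F$-hollow exactly when $\mu>1$, and sporadic polytopes are weakly sporadic. Moreover, a lattice projection $P\to P'$ maps $F(\lambda P)$ into $F(\lambda P')$, so that $\mu(P')\le\mu(P)$.
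\end{rem}

The main theorem of \cite{Ba23} says that each dimension has only finitely many sporadic $F$-hollow polytopes up to unimodular equivalence, and its proof gives the same for weakly sporadic ones. By \cite{LZ91}, this amounts to the existence of a volume bound. We determine the best bound.

\begin{dfn}
The {\bf Sylvester numbers} are $s_1:=2$, $s_{i+1}:=s_1\cdots s_i+1$. We put $u_i:=s_i-1$, so that
\[ u_{i+1}=u_is_i=s_1\cdots s_i,\qquad \frac1{s_1}+\dots+\frac1{s_i}=1-\frac1{u_{i+1}}.\]
Further, let $D_1:=1$, $D_2:=2$ and $D_d:=u_{d-1}(2u_{d-1}-1)$ for $d\ge3$.
\end{dfn}

Thus $(u_d)=(1,2,6,42,1806,\dots)$ and $(D_d)=(1,2,6,66,3486,\dots)$. The sequence $D_d$ is strictly increasing, and $D_d<2u_d$.

\begin{theorem}\label{volume}
Every $d$-dimensional weakly sporadic $F$-hollow lattice polytope $P$ satisfies
\[ \Vol(P)\le u_d^2 .\]
Equality holds if and only if $P$ is unimodular equivalent to
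\[ \Delta_d:=\Conv(0,\,s_1e_1,\dots,s_{d-1}e_{d-1},\,u_de_d).\]
The simplex $\Delta_d$ is sporadic, so the bound is also sharp for sporadic polytopes.
\end{theorem}

Batyrev's finiteness theorem also implies that the minimal multipliers of $d$-dimensional $F$-hollow polytopes stay away from $1$. Our second theorem gives the exact size of this gap. It is needed in the proof of Theorem \ref{volume}.

\begin{theorem}\label{gap}
Let $P$ be any $d$-dimensional $F$-hollow lattice polytope.

{\rm (i)} The denominator of $\mu(P)$ is at most $D_d$. In particular,
\[ \mu(P)\ge 1+\frac1{D_d}.\]

{\rm (ii)} In every dimension $d$ there is a polytope $P$ with $\mu(P)=1+1/D_d$.

{\rm (iii)} If $d\ge3$ and $\mu(P)=1+1/D_d$, then $P$ is sporadic and unimodular equivalent to a lattice polytope contained in the rational simplex
\[ T_d:=\Big\{y\in\R^d_{\ge0}\ \Big|\ \sum_{i=1}^{d-2}\frac{y_i}{s_i}+\frac{y_{d-1}}{2u_{d-1}-1}+\frac{(u_{d-1}-1)\,y_d}{D_d}\le1\Big\}.\]
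\end{theorem}

We have $\mu(\Delta_d)=1+1/u_d$. So for $d\ge4$ the polytope of largest volume does not have the smallest multiplier. For instance, $\mu(\Delta_4)=43/42$, while the minimum is $67/66$.

\begin{rem}
In dimension $3$ the weakly sporadic polytopes were classified by Bohnert \cite{Bo24}. For $d\ge4$ the best earlier bounds known to us are obtained as follows.

The proof in \cite{Ba23} puts a translate of $\mu P$ inside the dual of a canonical Fano polytope. Balletti, Kasprzyk and Nill \cite{BKN22} bound the normalized volume of such a dual by $2u_d^2$. This gives $\Vol(P)<2u_d^2$.

Garz\'on Mora and Haase \cite{GH23,GH26} study $\mu(P)$ under the name Fine $\Q$-codegree. They prove that its values are finite in number away from $0$, and they describe its numerators and its largest values. The numerator divides the sum of the weights of a canonical weighted projective space of dimension at most $d$. Liu \cite{Liu26}, confirming a case of a conjecture of Wang \cite{Wa23}, showed that this sum is at most $D_{d+1}$. This gives $\mu(P)\ge1+1/(D_{d+1}-1)$, where $D_{d+1}$ is about $D_d^2/2$. Theorem \ref{gap} gains a whole dimension, and the statement behind it contains Liu's bound (Remark \ref{liu}).

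The weights defining $T_d$ come from the examples of Esser, Totaro and Wang \cite{ETW21}. Our use of product-sum inequalities and majorization follows \cite{Av12,AKN15,So05}. The new ingredients are the inequalities of Section 4, which rely on $\mu(P)>1$.
\end{rem}

\section{The proofs of Theorems \ref{volume} and \ref{gap}}

Let $P$ be an $F$-hollow lattice polytope, put $\mu:=\mu(P)>1$, and choose $x$ with $\mu x\in F(\mu P)$. Call an affine function on $M_\R$ {\bf integral} if it takes integer values on $M$. By the definition of $F(\mu P)$, every non-constant integral affine function $\ell$ that is nonnegative on $P$ satisfies
\begin{equation}\label{fine}
\ell(x)\ge 1/\mu .
\end{equation}
Let $S$ be the set of those $\ell$ for which equality holds. They have minimum $0$ on $P$, so they are determined by their linear parts.

\begin{dfn}
A {\bf circuit} is a subset $\{\ell_1,\dots,\ell_n\}\subseteq S$ whose linear parts form a minimal linearly dependent set and satisfy a relation with positive coefficients. Thus $2\le n\le d+1$.
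\end{dfn}

Circuits exist. Otherwise a small move of $\mu x$ would make all of the finitely many inequalities for $F(\mu P)$ strict, and $F(\mu P)$ would have dimension $d$. If $P$ is weakly sporadic, the linear parts of $S$ positively span $N_\R$. By Carath\'eodory's theorem every element of $S$ then lies in a circuit.

For $y\in\R^n$ put $h(y):=y_1+\dots+y_n$, and call $y$ {\bf positive} if all $y_i>0$.

\begin{dfn}
A {\bf weight system} of length $n\ge2$ consists of a lattice $\Lambda$ with $\Z^n\subseteq\Lambda\subset\Q^n$ and a vector $q\in\Lambda$ such that $q_1\ge\dots\ge q_n>0$, $\mu:=h(q)>1$, and
\begin{equation}\label{star}
h(y)\ge\mu+1\quad\text{for every positive } y\in\Lambda\setminus\{q\}.
\end{equation}
We write $\eps:=\mu-1$ and
\[ \sigma_j:=q_1+\dots+q_j,\qquad r_j:=\mu-\sigma_j,\qquad p_j:=q_1\cdots q_j .\]
\end{dfn}

Applying \eqref{star} to $q-e_1$ and $2q-e_1$, we see that $q_1\le1$, and that $q_1>1/2$ forces $\mu\ge2$.

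\begin{lemma}\label{circuit}
For a suitably numbered circuit $\ell_1,\dots,\ell_n$ there is a weight system $(\Lambda,q)$ with
\[ \sum_i q_i\ell_i=1,\qquad h(q)=\mu(P),\qquad \Lambda=\Big\{y\in\R^n \ \Big|\ \sum_i y_i\ell_i\text{ is integral}\Big\}.\]
\end{lemma}

\begin{proof}
The positive relation between the linear parts gives a constant combination of the $\ell_i$. This constant is positive, because $\ell_i(x)>0$. Hence the $\ell_i$ are linearly independent, $\Lambda$ is a lattice containing $\Z^n$, and $\sum q_i\ell_i=1$ for a unique positive $q\in\Lambda$. For $f=\sum y_i\ell_i$ we have $h(y)=\mu f(x)$. In particular $h(q)=\mu$.

Let $y\in\Lambda\setminus\{q\}$ be positive. Then $f>0$ on $P$. Since $P$ is a lattice polytope, $f\ge1$ on $P$. If $f$ is not constant, then \eqref{fine} for $f-1$ gives $h(y)\ge\mu+1$. Otherwise $f\ge2$, and $h(y)\ge2\mu>\mu+1$.
\end{proof}

We need two propositions on weight systems. They are proved in Sections 4 and 3, respectively.

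\begin{prop}\label{denom}
Let $(\Lambda,q)$ be a weight system of length $n$, and let $D$ be the denominator of $\mu$.

{\rm (i)} One has $D\le D_{n-1}$.

{\rm (ii)} If $n\ge4$, $D=D_{n-1}$ and $\mu=1+1/D$, then $\Lambda=\Z^n+\Z q$ and
\[ q=\Big(\frac1{s_1},\dots,\frac1{s_{n-3}},\frac1{2u_{n-2}-1},\frac{u_{n-2}-1}{D},\frac1D\Big).\]
\end{prop}

\begin{prop}\label{products}
Let $(\Lambda,q)$ be a weight system of length $d+1$.

{\rm (i)} One has $q_d\ge\mu/(2u_d)$.

{\rm (ii)} If $d\ge3$, then $p_d>1/(2u_d^2)$.

{\rm (iii)} Let $d\ge3$ and $\sigma_d\ge1$. Assume that $\eps>1/(2u_j)$ for every $j\in\{1,\dots,d-1\}$ with $\sigma_j+p_j>1$. Then $p_d\ge1/u_d^2$, with equality only if $(q_1,\dots,q_d)=(1/s_1,\dots,1/s_{d-1},1/u_d)$.
\end{prop}

\begin{exam}\label{pyramid}
Let $a=(a_1,\dots,a_d)$ be a primitive vector of positive integers with sum $D$. Let $B$ be a $(d-1)$-dimensional lattice polytope in $\{y\in\R^d_{\ge0}\mid\langle y,a\rangle=D\}$ that has ${\bf 1}=(1,\dots,1)$ in its relative interior. We claim that $P:=\Conv(0,B)$ has minimal multiplier $\lambda_0:=1+1/D$.

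A point $y\in F(\lambda P)$ satisfies $y_i\ge1$ and $\langle y,a\rangle\le\lambda D-1$, so $\lambda\ge\lambda_0$. Conversely, we check that ${\bf 1}\in F(\lambda_0P)$. If $\nu\in N$ is not constant on $B$, then, since $\Min_P(\nu)\le0$,
\[ \langle{\bf 1},\nu\rangle\ge\Min_B(\nu)+1\ge\lambda_0\Min_P(\nu)+1.\]
Otherwise $\nu=ka$ with $k\in\Z\setminus\{0\}$, and $\langle{\bf 1},\nu\rangle-\lambda_0\Min_P(\nu)$ equals $kD$ for $k>0$ and $|k|$ for $k<0$.

Taking $a=(u_d/s_1,\dots,u_d/s_{d-1},1)$ gives $\mu(\Delta_d)=1+1/u_d$.

Now let $d\ge3$ and $u:=u_{d-1}$. Take $a=(D_d/s_1,\dots,D_d/s_{d-2},u,u-1)$, whose sum is $D_d$, and
\[ B=\Conv\big(s_1e_1,\dots,s_{d-2}e_{d-2},\ (2u-1)e_{d-1},\ e_{d-1}+2ue_d\big).\]
The barycentric coordinates of ${\bf 1}$ are $\frac1{s_1},\dots,\frac1{s_{d-2}},\frac1{2u},\frac1{2u}$. Hence $\mu(P)=1+1/D_d$.
\end{exam}

\noindent{\bf Proof of Theorem \ref{gap}.}
Choose a circuit, with $n\le d+1$ elements. Lemma \ref{circuit} and Proposition \ref{denom}(i) give (i). Part (ii) follows from Example \ref{pyramid}, where we use $\Delta_d$ for $d\le2$. By (i) and Remark \ref{facts},
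\begin{equation}\label{spor}
d\ge2\ \text{ and }\ 1<\mu(P)<1+1/D_{d-1}\quad\Longrightarrow\quad P\text{ is sporadic}.
\end{equation}
This gives the first assertion of (iii). In the situation of (iii) we must have $n=d+1$, so $\Lambda$ is the lattice of all integral affine functions. By Proposition \ref{denom}(ii) it is generated by $1,\ell_1,\dots,\ell_{d+1}$, and $\ell_{d+1}=D_d-\sum_{i\le d}D_dq_i\ell_i$ with $D_dq_i\in\Z$. Therefore $(\ell_1,\dots,\ell_d)$ is a unimodular map, and it sends $P$ into $T_d$. \hfill$\Box$

\medskip
We shall use Minkowski's theorem on linear forms: if $L_1,\dots,L_k$ are real linear forms in $k$ variables and $c_1,\dots,c_k>0$ satisfy $c_1\cdots c_k>|\det(L_1,\dots,L_k)|$, then the inequalities $|L_i|<c_i$ have a nonzero integer solution.

\medskip
\noindent{\bf Proof of Theorem \ref{volume}.}
Clearly $\Vol(\Delta_d)=u_d^2$. For $d\ge2$ we have $u_d\ge2u_{d-1}>D_{d-1}$, so $\Delta_d$ is sporadic by Example \ref{pyramid} and \eqref{spor}. The segment $\Delta_1=[0,1]$ is the only $F$-hollow one. The weakly sporadic polygons are $\Delta_2$ and three polygons of normalized volume at most $2$ \cite[Section 2]{Ba23}. So let $d\ge3$, and argue by induction on $d$. Choose a circuit $\ell_1,\dots,\ell_{m+1}$ with $m$ maximal, and let $(\Lambda,q)$ be its weight system.

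\medskip
{\bf Case 1. $m=d$.} Put $I:=[\Lambda:\Z^{d+1}]$. The functions $\ell_1,\dots,\ell_d,1$ generate a sublattice of index $a:=Iq_{d+1}$ in the lattice of integral affine functions. So the map $(\ell_1,\dots,\ell_d)$ has determinant $\pm a$. It sends $P$ into the simplex $\{y\in\R_{\ge0}^d\mid\sum q_iy_i\le1\}$. Therefore
\[ \Vol(P)\le\frac1{a\,p_d}.\]
If $a\ge2$, then $\Vol(P)<u_d^2$ by Proposition \ref{products}(ii).

Let $a=1$. Since $I\eps$ is a positive integer, $q_{d+1}=1/I\le\eps$, that is, $\sigma_d\ge1$. We check the remaining hypothesis of Proposition \ref{products}(iii). Let $j\le d-1$ and $\sigma_j+p_j>1$. There are integers $k\ge1$ and $w_1,\dots,w_j$ with
\[ |kq_i-w_i|<q_i\quad(i\le j),\qquad w_1+\dots+w_j\ge k .\]
Indeed, if $\sigma_j\ge1$, take for $k$ a common denominator of the $q_i$. If $\sigma_j<1$, apply Minkowski's theorem to the forms $kq_i-w_i$ and $k-\sum w_i$, whose determinant is $\pm(1-\sigma_j)$. Here $k\ne0$ because $q_i\le1$, and we may change signs to get $k>0$.

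Put $\ell:=k-\sum_{i\le j}w_i\ell_i$. This function is not constant. Writing $k+1=(k+1)\sum q_i\ell_i$, we see that $\ell+1$ is a positive combination of $\ell_1,\dots,\ell_{d+1}$. So $\ell>-1$, and hence $\ell\ge0$, on the lattice polytope $P$. Let $P'$ be the $j$-dimensional lattice projection of $P$ along the common kernel of the linear parts of $\ell_1,\dots,\ell_j$. At a point of $F(P')$ we would have $\ell\ge1$ and $\ell_i\ge1$ for $i\le j$. Since $w_i>(k-1)q_i\ge0$, this would give $k\ge1+\sum w_i$, which is false. Thus $P'$ is $F$-hollow, and Theorem \ref{gap} yields
\[ \mu\ge\mu(P')\ge1+\frac1{D_j}>1+\frac1{2u_j}.\]
Now Proposition \ref{products}(iii) gives $\Vol(P)\le u_d^2$. In the case of equality, the unimodular map $(\ell_1,\dots,\ell_d)$ sends $P$ into $\Delta_d$, and hence onto $\Delta_d$.

\medskip
{\bf Case 2. $m<d$.} Let $P'$ be the $m$-dimensional lattice projection of $P$ along the common kernel of the linear parts of the circuit. If $y\in F(\lambda P')$, then $\ell_i(y/\lambda)\ge1/\lambda$ for all $i$. The relation $\sum q_i\ell_i=1$ gives $\lambda\ge\mu$, and for $\lambda=\mu$ it determines $y$. Since $\mu(P')\le\mu$, the polytope $P'$ is weakly sporadic, and $\Vol(P')\le u_m^2$ by induction.

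Put $\kappa_1:=1$, $\kappa_2:=2$ and $\kappa_i:=2u_i$ for $i\ge3$. Consider any circuit, with $k+1\le m+1$ elements. By Proposition \ref{products}(i), its first $k$ functions take values in $[0,\fl{2u_k/\mu}]$ on $P$. This interval lies in $[0,\kappa_k]\subseteq[0,\kappa_m]$. For $k=2$ we use here that $\mu\ge3/2$, by Proposition \ref{denom}(i).

Every element of $S$ lies in a circuit, so the linear parts of all these bounded functions span $N_\R$. We can therefore choose $d-m$ of them that are affine coordinates on the fibers of the projection. As they are integral, each fiber of $P\to P'$ has Euclidean volume at most $\kappa_m^{d-m}$ with respect to its lattice. Hence
\[ \Vol(P)\le\frac{d!}{m!}\,\kappa_m^{d-m}u_m^2\le u_m^2\prod_{i=m+1}^d i\kappa_{i-1}<u_m^2\prod_{i=m+1}^ds_{i-1}^2=u_d^2 .\]
The inequality $i\kappa_{i-1}<s_{i-1}^2$ reads $2<4$, $6<9$, $48<49$ for $i=2,3,4$. For $i\ge5$ it follows from $2i<s_{i-1}$. \hfill$\Box$

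\section{Products of weights}

Throughout this section $(\Lambda,q)$ is a weight system of length $n$. The first lemma is a standard majorization inequality, and the second is a variant of Averkov's product-sum inequalities \cite{Av12}.

\begin{lemma}\label{major}
Let $x_1\ge\dots\ge x_l>0$ and $y_1,\dots,y_l>0$. Put $\delta_i:=\sum_{k\le i}(x_k-y_k)$, and assume that $\delta_i\le0$ for $i<l$ and $\delta_l\ge0$. Then $x_1\cdots x_l\ge y_1\cdots y_l$, with equality only if $x=y$.
\end{lemma}

\begin{proof}
We have
\[ \sum_i\log\frac{x_i}{y_i}\ge\sum_i\frac{x_i-y_i}{x_i}=\sum_{i<l}\delta_i\Big(\frac1{x_i}-\frac1{x_{i+1}}\Big)+\frac{\delta_l}{x_l}\ge0,\]
and the first inequality is strict unless $x=y$.
\end{proof}

\begin{lemma}\label{prodsum}
For $1\le j<n$ one has $p_j\le r_j$.
\end{lemma}

\begin{proof}
The forms $kq_i-w_i$ $(i\le j)$ and $k\mu-\sum_{i\le j} w_i$ have determinant $\pm r_j$. If $r_j<p_j$, Minkowski's theorem gives a nonzero integer solution of $|kq_i-w_i|<q_i$, $|k\mu-\sum w_i|<1$. Since $q_i\le1$, we may assume that $k>0$. Then $(k+1)q-\sum_{i\le j}w_ie_i$ is positive, differs from $q$ in the last coordinate, and violates \eqref{star}.
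\end{proof}

\begin{lemma}\label{compare}
Let $1\le b\le n$ and $\mu=\rho_0>\rho_1>\dots>\rho_{b-1}>0$. Put $y_i:=\rho_{i-1}-\rho_i$ and $\pi_l:=y_1\cdots y_l$, with $\pi_0:=1$.

{\rm (i)} If every $l\in\{1,\dots,b-1\}$ satisfies $r_l\ge\rho_l$ or $\pi_l\ge\rho_l$, then $r_l\ge\rho_l$ for all $l<b$.

{\rm (ii)} If $r_l\ge\rho_l$ for all $l<b$, then
\[ p_b\ge\min_{0\le l<b}\ \pi_l\Big(\frac{\rho_l}{n-l}\Big)^{b-l}.\]
\end{lemma}

\begin{proof}
(i) If $l$ is minimal with $r_l<\rho_l$, then Lemmas \ref{prodsum} and \ref{major} give $r_l\ge p_l\ge\pi_l\ge\rho_l$, a contradiction.

(ii) This part uses only that $q$ is decreasing. Replace $q_b,\dots,q_n$ by their mean $c$. This does not increase $p_b$ and does not change $r_l$ for $l<b$. Now $r_i\ge(n-i)c$ for all $i$, with equality for $i\ge b-1$. Let $l\in\{0,\dots,b-1\}$ be maximal with $\rho_l\ge(n-l)c$. Apply Lemma \ref{major} to $(q_1,\dots,q_b)$ and $(y_1,\dots,y_l,\rho_l-(n-l-1)c,c,\dots,c)$. We obtain
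\[ p_b\ge\pi_l\,\big(\rho_l-(n-l-1)c\big)\,c^{\,b-l-1}.\]
If $l=b-1$, then $\rho_l=(n-l)c$, and the right side is the $l$-th term of the minimum. Otherwise $\rho_{l+1}/(n-l-1)<c\le\rho_l/(n-l)$. The right side is log-concave in $c$ on this interval, and its values at the endpoints are the terms with indices $l+1$ and $l$.
\end{proof}

For $\rho_l=\mu/u_{l+1}$ we have $\pi_l=\mu^l/u_{l+1}$. So Lemma \ref{compare}(i) gives
\begin{equation}\label{curtiss}
r_l\ge\frac{\mu}{u_{l+1}}\qquad(0\le l<n).
\end{equation}

\begin{lemma}\label{numbers}
Let $d\ge3$, $2\le g\le d+1$ and $i:=d+2-g$.

{\rm (a)} One has $u_i^gg^{g-1}\le2u_d^2$.

{\rm (b)} If $d\ge4$ and $g\ge4$, then $u_i^gg^{g-1}<u_d^2$.

{\rm (c)} If $d\ge5$ and $g\ge4$, then $u_i^{g-1}g^{g-2}<D_d$.
\end{lemma}

\begin{proof}
In the smallest dimensions the statements read
\[ 72,\ 72,\ 64\le72;\qquad 1024,\ 625<1764;\qquad 3456,\ 2000,\ 1296<3486 .\]
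When $d$ is replaced by $d+1$, the right sides are multiplied by $s_d^2$ in (a) and (b), and by at least $s_{d-1}^2$ in (c). For fixed $g$, the left sides are multiplied by $s_i^g$ and $s_i^{g-1}$, respectively. From $s_{i+1}\ge s_i^{3/2}$ we get $s_i^k\le s_{i+k-2}^2$ for all $k\ge2$. Thus $s_i^g\le s_d^2$ in (a) and (b), and $s_i^{g-1}\le s_{d-1}^2$ in (c).

Finally, the left sides for the new value $g=d+2$ are less than $3(d+2)$ times the previous left sides for $g=d+1$. This factor is at most $s_d^2$ for $d\ge3$, and at most $s_{d-1}^2$ for $d\ge5$.
\end{proof}

\noindent{\em Proof of Proposition \ref{products}.}
Part (i) follows from $2q_d\ge r_{d-1}$ and \eqref{curtiss}. For $0\le l<d$ put $g:=d+1-l$ and $B_l:=u_{l+1}^gg^{g-1}$. Lemma \ref{compare}(ii) with $\rho_l=\mu/u_{l+1}$ gives $p_d\ge\mu^d/\max_lB_l$. So (ii) follows from Lemma \ref{numbers}(a).

We prove (iii). If $\sigma_j\le1-1/u_{j+1}$ for all $j<d$, apply Lemma \ref{major} to $(q_1,\dots,q_d)$ and $(1/s_1,\dots,1/s_{d-1},1/u_d)$, and we are done.

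Otherwise let $j<d$ be minimal with $\sigma_j>1-1/u_{j+1}$. Lemma \ref{major} gives $p_j\ge1/u_{j+1}>1-\sigma_j$. By hypothesis, $\gamma:=1+u_j\eps>3/2$. Put
\[ \rho_l:=\frac1{u_{l+1}}+\eps\quad(l<j),\qquad \rho_l:=\frac{\gamma}{u_{l+1}}\quad(j-1\le l<d).\]
The two formulas agree for $l=j-1$. For $l<j$ we have $r_l\ge\rho_l$ and $\pi_l=1/u_{l+1}$. For $l\ge j$ we have $\pi_l=\gamma^{l-j+1}/u_{l+1}\ge\rho_l$. By Lemma \ref{compare}, $p_d$ is at least one of the numbers $\pi_l(\rho_l/g)^{g-1}$. We show that each of them exceeds $1/u_d^2$.

If $l\ge j-1$, this number is at least $\gamma^2/B_l$; note that $g\ge3$ when $l=j-1$. Since $\gamma^2>2$, Lemma \ref{numbers}(a) applies. If $l\le j-2$, then $g\ge4$, and the number is at least $1/B_l$. For $d\ge4$ we conclude by Lemma \ref{numbers}(b). For $d=3$ we have $l=0$, $j=2$ and $\mu>5/4$, and $(\mu/4)^3>1/36$. \hfill$\Box$

\section{The denominator of $\mu$}

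Let $(\Lambda,q)$ be a weight system of length $n$, and let $D$ be the denominator of $\mu$. We write $\|t\|$ for the distance from $t$ to $\Z$. The next lemma pairs $z$ with $-z$, as is customary in the study of terminal quotient singularities.

\begin{lemma}\label{key}
Let $z\in\Lambda$ satisfy $\|z_i\|<q_i$ for all but at most two indices $i$. Then $h(z)\in\Z$. In particular, if $k\in\Z$ and $\|kq_i\|<q_i$ for all but at most two indices, then $D$ divides $k$.
\end{lemma}

\begin{proof}
Suppose that $h(z)\notin\Z$. Let $y^\pm\in(0,1]^n$ be congruent to $q\pm z$ modulo $\Z^n$. Then $h(y^\pm)-\mu\notin\Z$, so \eqref{star} gives $h(y^\pm)>\mu+1$.

Each number $y_i^++y_i^--2q_i$ is an integer less than $2$. If $z_i\equiv t \pmod 1$ with $|t|<q_i$, then $y^\pm_i\le q_i\pm t$, so this integer is at most $0$. Hence $h(y^+)+h(y^-)\le2\mu+2$, a contradiction.
\end{proof}

\begin{lemma}\label{floors}
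For every integer $t$ with $0\le t<D-1$ one has $\sum_i\fl{tq_i}\ge t+3-n$.
\end{lemma}

\begin{proof}
The vector $y\in\Lambda$ with $y_i=\fl{tq_i}+1-tq_i$ is positive. It differs from $q$, because $(t+1)\mu\notin\Z$. So \eqref{star} gives $\sum_i\fl{tq_i}+n\ge(t+1)\mu+1>t+2$.
\end{proof}

\begin{lemma}\label{boxes}
{\rm (i)} If $n\ge3$, then $Dp_{n-2}\le1$.

{\rm (ii)} If $n\ge4$ and $K:=1+1/q_{n-2}\le D$, then $Kp_{n-3}\le2$.
\end{lemma}

\begin{proof}
For $1\le j<n$, the vectors $(k,kq_1-w_1,\dots,kq_j-w_j)$ with $k,w_i\in\Z$ form a lattice of determinant $1$. By Blichfeldt's theorem, an open box of volume greater than an integer $\alpha$ has a translate containing $\alpha+1$ lattice points. We use boxes whose last $j$ side lengths are $q_1,\dots,q_j$. Since $q_i\le1$, different lattice points in such a box have different values of $k$.

(i) If $Dp_{n-2}>1$, take $j=n-2$ and first side length $D$. The difference of two lattice points in the box gives $0<k<D$ with $\|kq_i\|<q_i$ for $i\le n-2$. This contradicts Lemma \ref{key}.

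(ii) If $Kp_{n-3}>2$, take $j=n-3$ and first side length $K$. We find three lattice points in the box. Their differences give vectors $z'$, $z''$ and $z'+z''$ of the form
\[ z=kq-\sum_{i\le n-3}w_ie_i,\qquad 0<k<K,\qquad |z_i|<q_i\quad(i\le n-3).\]
For such a vector $h(z)\notin\Z$, since $0<k<D$. The vector $q+z$ is positive. So is $q-z+e_{n-2}+e_{n-1}+e_n$, because $(k-1)q_{n-2}<1$. By \eqref{star}, $1<h(z)<2$. This cannot hold for all of $z'$, $z''$ and $z'+z''$.
\end{proof}

\noindent{\em Proof of Proposition \ref{denom}{\rm (i)}.}
For $n=2$, Lemma \ref{key} gives $D=1$. For $n=3$ we have $D\le1/q_1<3$. Let $n\ge4$, put $m:=n-3$ and $u:=u_{m+1}$, and assume that $D\ge D_{n-1}=u(2u-1)$. We prove that
\begin{equation}\label{rigid}
D=u(2u-1),\qquad q_i=\frac1{s_i}\quad(i\le m),\qquad q_{m+1}=\frac1{2u-1}.
\end{equation}

{\bf Case 1. $n=4$.} Here $q_1q_2\le1/D\le1/6$. Lemma \ref{floors} with $t=2$ gives $q_1\ge1/2$. If $q_1>1/2$, then $\mu\ge2$ and $q_2\ge(\mu-1)/3\ge1/3$, which is impossible. So $q_1=1/2$, and $t=3$ gives $q_2\ge1/3$. This proves \eqref{rigid}.

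\medskip
From now on let $n\ge5$, and write $p:=p_m$, $r:=r_m$, $c:=q_{m+1}$. By \eqref{curtiss}, $c\ge r/3\ge1/(3u)$. So $1+1/c\le3u+1\le D$, and Lemma \ref{boxes} gives
\begin{equation}\label{chain}
u(2u-1)\le D\le\frac1{pc}\le\frac1p\Big(\frac2p-1\Big).
\end{equation}
In particular $p\le1/u$. It suffices to prove that $q_i=1/s_i$ for $i\le m$, because then $p=1/u$ and equality holds throughout \eqref{chain}.

\medskip
{\bf Case 2. $n=5$.} We know that $D\ge66$, $q_1q_2\le1/6$ and $q_1q_2q_3\le1/66$. Lemma \ref{floors} says that $\sum_i\fl{tq_i}\ge t-2$ for $t\le64$, and we refer to this inequality by the value of $t$.

If $q_1>1/2$, then $\mu\ge2$ and $q_1+q_2\le1+q_1q_2\le7/6$. So $q_3\ge5/18$, and $p_3\ge(5/18)^3>1/66$, which is false.

If $q_1<1/2$, we obtain successively the following bounds. The last column comes from $p_3\le1/66$.
\[
\begin{array}{l|l|l}
t=3,4& q_1\ge1/3,\ q_2\ge1/4& q_3<1/5\\
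t=5& q_1\ge2/5& q_3<1/6\\
t=6& q_2\ge1/3& q_3<1/8\\
t=7,8& q_1\ge3/7,\ q_2\ge3/8& q_3<1/10\\
t=10& q_2\ge2/5&
\end{array}
\]
Then $q_1q_2\ge6/35>1/6$, which is false.

So $q_1=1/2$. Suppose that $q_2<1/3$. The values $t=5$ and $t=9$ give $q_2\ge1/5$ and $q_3\ge1/9$. Since $q_2q_3\le1/33$, we get $q_2<2/7$, and then $t=7$ gives $q_3\ge1/7$. Thus
\[ 1/5\le q_2\le7/33,\qquad 1/7\le q_3\le5/33 .\]
If $q_2>1/5$, then $\|14q_i\|<q_i$ for $i\le3$, contrary to Lemma \ref{key}. So $q_2=1/5$. In the same way $k=20$ shows that $q_3=1/7$, and $k=70$ shows that $D=70$.

Now $t=9$ and $t=13$ give $q_4\ge1/9$ and $q_5\ge1/13$. The integer $70\mu=59+70(q_4+q_5)$ is therefore between $73$ and $79$. It is prime to $70$, so it is $73$ or $79$. If it is $79$, then $q_3=q_4=q_5=1/7$, and $k=7$ contradicts Lemma \ref{key}. If it is $73$, then $q_4+q_5=1/5$. By Dirichlet's approximation theorem there is $k\in\{5,10,\dots,65\}$ with $\|kq_5\|\le1/14<q_5$. Then $\|kq_4\|=\|kq_5\|$ and $\|kq_2\|=0$, again contrary to Lemma \ref{key}. Hence $q_2=1/3$.

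\medskip
{\bf Case 3. $n\ge6$.} Put $v:=u_m\ge6$, so that $u=v(v+1)\ge42$. We proceed in four steps.

\smallskip
{\em Step 1: $r<7/(4u)$.} Suppose not. Apply Lemma \ref{compare}(ii) with $b=m+1$, $\rho_l=1/u_{l+1}$ for $1\le l<m$, and $\rho_m=7/(4u)$. For $l<m$ put $g:=n-l\ge4$. The $l$-th term is at least $1/(u_{l+1}^{g-1}g^{g-2})$, which exceeds $1/D_{n-1}$ by Lemma \ref{numbers}(c). The term with $l=m$ is at least
\[ \frac1v\Big(\frac1v-\frac7{4u}\Big)\frac7{12u}=\Big(1-\frac3{4v}\Big)\frac7{12u^2}\ge\frac{49}{96u^2}>\frac1{u(2u-1)}.\]
So $pc>1/(u(2u-1))$, contrary to \eqref{chain}.

\smallskip
{\em Step 2: $\eps<1/v$.} Let $y:=(1/s_1,\dots,1/s_{m-1},1/v-r)$, and let $\pi$ be the product of its coordinates. By Step 1,
\[ u\pi>1-\frac3{4v}.\]
By \eqref{curtiss}, Lemma \ref{major} applies to $(q_1,\dots,q_m)$ and $y+\eps e_1$. It gives
\begin{equation}\label{plow}
1\ge up\ge(1+2\eps)\,u\pi>(1+2\eps)\Big(1-\frac3{4v}\Big).
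\end{equation}
Hence $\eps<3/(8v-6)<1/v$.

\smallskip
{\em Step 3: $q_i\le1/s_i$ for all $i\le m$.} Suppose that this holds for $i\le j$, where $0\le j<m$, but that $q_{j+1}>1/s_{j+1}$. The vector
\[ s_{j+1}q-\sum_{i\le j}\frac{u_{j+1}}{s_i}\,e_i-e_{j+1}\in\Lambda\setminus\{q\}\]
has coordinate sum $\mu+u_{j+1}\eps<\mu+1$, so it is not positive. Hence some $i\le j$ satisfies
\[ q_i\le\frac{u_{j+1}}{s_is_{j+1}}=\frac1{s_i}-\frac1{s_is_{j+1}}.\]
This is impossible for $j=0$. For $j=1$ it would give $q_1\le1/3<q_2$. So $j\ge2$, and $\sigma_j\le1-1/u_{j+1}-\eta$ with $\eta:=1/(s_js_{j+1})$.

Together with \eqref{curtiss}, this shows that Lemma \ref{major} applies to $(q_1,\dots,q_m)$ and $y-\eta e_j+(\eta+\eps)e_{j+1}$. We have $y_j=1/s_j$ and $y_{j+1}\le1/s_{j+1}$; for $j+1=m$ the latter follows from $r\ge1/u$. Therefore
\[ \frac p\pi\ge\Big(1-\frac1{s_{j+1}}\Big)\Big(1+\frac1{s_j}\Big)=1+\frac{s_j-2}{s_{j+1}}\ge1+\frac1{v+1}.\]
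Since $v\ge6$, we get $up>\big(1-\frac3{4v}\big)\big(1+\frac1{v+1}\big)\ge1$, a contradiction.

\smallskip
{\em Step 4: $q_i=1/s_i$ for all $i\le m$.} By \eqref{chain} and \eqref{plow},
\begin{equation}\label{clarge}
\frac1c\ge up\,(2u-1)>(2u-1)\Big(1-\frac3{4v}\Big)>2u-1-2v .
\end{equation}
On the other hand, Lemma \ref{floors} shows that for $0<t<2u$,
\begin{equation}\label{test}
\sum_{i\le m}\big(\fl{tq_i}+1\big)\le t-1\quad\Longrightarrow\quad \frac1c\le t .
\end{equation}
Suppose that $q_j<1/s_j$ for some $j\le m$, and take $t:=2u-1-u/s_j$. Then $s_i$ divides $t+1$ for $i\le m$, $i\ne j$. Also $s_j$ divides $t$, because $u/s_j\equiv-1\pmod{s_j}$. By Step 3, the sum in \eqref{test} is at most
\[ \sum_{i\le m,\ i\ne j}\frac{t+1}{s_i}+\frac t{s_j}=(t+1)\Big(1-\frac1u\Big)-\frac1{s_j}=t-1 .\]
So $1/c\le2u-1-u/s_j$. If $j<m$, then $u/s_j\ge u_{m-1}s_m\ge2(v+1)$, contrary to \eqref{clarge}.

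Thus $q_i=1/s_i$ for $i<m$, and $j=m$. Then $p=q_m/v$ and $1/c\le2u-1-v=(2v-1)(v+1)$. Now \eqref{chain} gives
\[ q_m\le\frac{2v-1}{2u-1}<\frac{2v-2}{2v^2-1}.\]
Take $t:=2v^2-1=2u-1-2v$. The sum in \eqref{test} is at most $2v^2(1-1/v)+2v-2=t-1$. So $1/c\le2u-1-2v$, again contrary to \eqref{clarge}. This proves \eqref{rigid}. \hfill$\Box$

\medskip
\noindent{\em Proof of Proposition \ref{denom}{\rm (ii)}.}
Put $u:=u_{n-2}$ and $\omega:=2u-1$. By \eqref{rigid}, the numbers $q_1,\dots,q_{n-2}$ are the reciprocals of pairwise coprime integers with product $D=u\omega$. Since $\mu=1+1/D$, we have $q_{n-1}+q_n=1/\omega$.

Let $z\in\Lambda$. By the Chinese remainder theorem, we may change $z$ by an element of $\Z^n+\Z q$ so that $0\le z_i<q_i$ for $i\le n-2$. Then $h(z)\in\Z$ by Lemma \ref{key}. Suppose that $z_j>0$ for some $j\le n-2$. Choose $kq-w$, with $k\in\Z$ and $w\in\Z^n$, whose first $n-2$ coordinates are those of $q_je_j$. Lemma \ref{key} also applies to $z-(kq-w)$, so $D$ divides $k$. This is absurd, because $kq_j\equiv q_j\pmod1$. Hence $z_1=\dots=z_{n-2}=0$. It follows that
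\[ \Lambda=\Z^n+\Z q+\Z\,\frac{e_n-e_{n-1}}f,\]
where $(e_n-e_{n-1})/f$, with $f$ a positive integer, generates $\Lambda\cap\R(e_n-e_{n-1})$.

Let $1\le j\le u-1$ and $\xi\in2juq_n+\frac1f\Z$. Reducing $2juq$, we see that
\[ z=\Big(0,\dots,0,\ \frac j\omega,\ \frac j\omega-\xi,\ \xi\Big)\in\Lambda .\]
Since $0<h(z)<1$, the vector $q+z$ is not positive. This means that
\begin{equation}\label{arc}
\xi\notin\big(-q_n,\ j/\omega+q_{n-1}\big).
\end{equation}
For $j=u-1$ this interval has length $u/\omega>1/2$. So $f=1$ and $\Lambda=\Z^n+\Z q$. As $Dq\equiv Dq_n(e_n-e_{n-1})$ modulo $\Z^n$, the number $\gamma:=Dq_n$ is an integer, and $1\le\gamma\le u/2$.

Suppose that $\gamma\ge2$, so that $u\ge6$. We claim that there is an integer $i\in[1,u-1]$ with
\[ u+i-1\le(2i-1)\gamma\le2u-1 .\]
If $\gamma>u/3$, take $i=2$. Otherwise take $i$ maximal subject to the right inequality. Then $(2i-1)\gamma\ge2u-2\gamma$. Moreover $2\gamma+i<2\gamma+u/\gamma+1/2<u+2$, by convexity on $2\le\gamma\le u/3$. This gives the left inequality.

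For $j=u-i$, the number $\xi=(\omega-(2i-1)\gamma)/\omega$ is congruent to $2j\gamma/\omega=2juq_n$ modulo $1$ and lies in $[0,j/\omega]$. This contradicts \eqref{arc}. Hence $\gamma=1$. \hfill$\Box$

\section{Toric hypersurfaces and pseudo-effective thresholds}

We finish with the geometric meaning of Theorem \ref{gap}.

\begin{coro}
Let $Y$ be a smooth projective toric variety of dimension $d$, and let $L$ be a nef and big Cartier divisor on $Y$. If $K_Y+\lambda L$ is pseudo-effective for some $\lambda<1+1/D_d$, then so is $K_Y+L$. The constant $D_d$ is optimal for every $d$.
\end{coro}

\begin{proof}
The divisor $L$ corresponds to a $d$-dimensional lattice polytope $P$ whose normal fan is refined by the fan of $Y$, and every lattice polytope arises in this way. By \cite[Proposition 3.2]{Ba23}, $\mu(P)$ is the least $\lambda$ for which $K_Y+\lambda L$ is pseudo-effective. Now apply Theorem \ref{gap}(i) and (ii).
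\end{proof}

Let $Z\subset(\C^*)^d$ be a non-degenerate hypersurface whose Newton polytope $P$ is weakly sporadic. By \cite[Theorem 5.3]{Ba23}, the closure $\widetilde Z$ of $Z$ in a canonical toric $\Q$-Fano variety $X$ determined by $P$ is a canonical $\Q$-Fano variety, and $K_{\widetilde Z}=\theta K_X|_{\widetilde Z}$ with $\theta=1-1/\mu(P)$.

\begin{coro}
One has $\theta\ge1/(D_d+1)$, and this bound is sharp. If $d\ge3$ and equality holds, then $Z$ is isomorphic to an open subset of a hypersurface of degree $D_d$ in
\[ \PP\big(1,\ u_{d-1}-1,\ u_{d-1},\ D_d/s_{d-2},\dots,D_d/s_1\big).\]
\end{coro}

\begin{proof}
The bound and its sharpness follow from Theorem \ref{gap}. In the case of equality we may assume that $P\subseteq T_d$. The lattice points of $T_d$ correspond to the monomials of degree $D_d$ on this weighted projective space.
\end{proof}

For $d=3$ and $d=4$ these are the hypersurfaces of degree $6$ in $\PP(1,1,2,3)$ and of degree $66$ in $\PP(1,5,6,22,33)$.

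\begin{rem}\label{liu}
Let $\PP(a_1,\dots,a_d)$ be well-formed with canonical singularities, and put $D:=\sum a_i$. Canonicity means that $(a_1,\dots,a_d)/D$ is the only positive vector with coordinate sum $1$ in the lattice generated by it and $\Z^d$. It follows that $q=(a_1,\dots,a_d,1)/D$ and $\Lambda=\Z^{d+1}+\Z q$ form, after reordering, a weight system with $\mu=1+1/D$. So Proposition \ref{denom}(i) gives $D\le D_d$. This special case is the theorem of Liu \cite{Liu26}.
\end{rem}

\end{document}
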